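\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2cm,right=2cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lema}{Lemma}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\ccA{\mathcal{A}}
\def\ccG{\mathcal{G}}
\def\ccR{\mathcal{R}}
\def\ccX{\mathcal{X}}
\def\ccY{\mathcal{Y}}
\def\va{\varepsilon}
\def\tP{\tilde P}
\def\tS{\tilde S}
\def\tX{\tilde X}

\title{\bf The Extremal Tail of Additive Functionals of Markov Chains
under a Drift Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For unbounded additive functionals of geometrically or subexponentially
ergodic Markov chains we prove a tail bound which is attained up to a factor
$1+o(1)$. It is the sum of Cram\'er's approximation and an explicit term
describing one large excursion. It sharpens an inequality of Adamczak and
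Bednorz, which gives the exponent only up to constants, and it identifies the
exact zone in which the drift condition implies Cram\'er's asymptotics. We
also give a non-asymptotic counterpart with numerical constants. No
aperiodicity or reversibility is assumed.
\\
AMS subject classifications: Primary 60E15, 60J05, secondary 60F10\\
Keywords: Markov chains, exponential inequalities, drift criteria, precise
large deviations
\end{abstract}

\section{Introduction}

Our subject is the tail of the sum
\[
S_n=f(X_0)+\ldots+f(X_{n-1}),
\]
where $(X_i)$ is a Markov chain and $f$ is a centered, possibly unbounded
function.

The benchmark is the independent case. For i.i.d.\ summands with tails of the
form $\exp(-t^\alpha)$, $0<\alpha<1$, the probability $\P(S_n>t)$ is known up
to a factor $1+o(1)$ since the work of A.~V.~Nagaev \cite{NaA} (see also
\cite{DDS,EJU,BKLP}). Cram\'er's approximation holds up to an explicit
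multiple of $n^{1/(2-\alpha)}$, and beyond this point a single summand
produces a part of the deviation. We look for a result of the same precision
for a chain about which one knows only a drift and a minorization condition.

Let $P$ be the transition function of the chain on a space $\ccX$ with a
countably generated $\sigma$-field. We assume that for a set $C$, a
probability measure $\nu$, an integer $m\ge1$ and $\delta>0$,
\begin{equation}\label{small}
P^m(x,\cdot)\ge\delta\nu,\qquad x\in C,
\end{equation}
and that for a function $V\colon\ccX\to[e,\infty)$ and numbers $\gamma>0$,
$r\ge0$, $b>e$,
\begin{equation}\label{drift}
PV\le V\exp\big(-\gamma(\log V)^{-r}\big)\ \text{ outside }C,\qquad
\max(V,PV)\le b\ \text{ on }C.
\end{equation}
For $r=0$ this is the geometric drift condition. For $r>0$ the first
inequality follows from the subgeometric condition
$PV\le V-\gamma V(\log V)^{-r}$ of \cite{DFMS}. The chain is positive Harris
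recurrent and has a unique invariant probability measure $\pi$ (see
\cite{MT}). We consider measurable functions $f$ such that
\begin{equation}\label{env}
\pi f=0,\qquad |f|\le G(\log V),\qquad G(u)=\kappa u^s+\kappa_0,
\end{equation}
where $\kappa>0$, $s,\kappa_0\ge0$, $r+s>0$, and $\kappa_0=0$ if $s=0$. Set
\[
p=1+r+s,\qquad\alpha=1/p,\qquad
\sigma^2=\lim_{n\to\infty}n^{-1}\E_\pi S_n^2 .
\]

Adamczak and Bednorz \cite[Theorem 1]{AB} proved that if $m=1$ and $r=0$,
then for $\eta\in(0,1]$,
\begin{equation}\label{AB}
\P_x(|S_n|>t)\le K\exp\Big(-\frac{(\eta t)^\alpha}{K}\Big)
+K\exp\Big(-\frac{t^2}{2(1+\eta)n\sigma^2+K_\eta t\log^{p}n}\Big),
\end{equation}
with constants depending explicitly on the parameters and on $V(x)$. (To pass
from their notation to ours, multiply $V$ by $e$, enlarge $b$, and take
$\gamma=-\log(1-\lambda)$, $f=g-\pi g$, $\kappa_0=|\pi g|$.) They asked for an
extension to $m>1$ and for a better dependence on $\delta$.

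Our bound has two ingredients. The first is the pair of functions
\[
\Psi(y)=\frac1\gamma\int_0^yu^r\,du,\qquad
\Lambda(y)=\frac1\gamma\int_0^yG(u)u^r\,du .
\]
If $\log V$ starts at $y$ and decreases as slowly as \eqref{drift} allows, the
descent takes about $\Psi(y)$ steps and can add about $\Lambda(y)$ to the sum.
Note that $\Lambda(y)\sim Ay^p$ with $A=\kappa/(p\gamma)$.

The second is Cram\'er's approximation. In Proposition~\ref{spec} we attach to
the chain and $f$ numbers $c_3,c_4,\ldots$, which for independent summands are
the cumulants. Let
\[
\theta_n=n^{-(1-\alpha)/2},\qquad j_0=\Big\lceil\frac2{1-\alpha}\Big\rceil,
\qquad
\psi(\theta)=\frac{\sigma^2\theta^2}2+\sum_{j=3}^{j_0}\frac{c_j\theta^j}{j!}.
\]
Let $\bar\Phi$ be the standard Gaussian tail. Given $n$, define for real
$k\in[n/3,n]$
\[
I_k(t)=\max_{0\le\theta\le\theta_n}\big(\theta t-k\psi(\theta)\big),\qquad
\Phi_k(t)=\begin{cases}\bar\Phi\big(\sqrt{2I_k(t)}\big),&t\ge0,\\
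\bar\Phi\big(t/(\sigma\sqrt k)\big),&t<0.\end{cases}
\]
Finally, let $\gamma_0=\gamma$ if $r=0$ and $\gamma_0=0$ if $r>0$, and set
\[
\beta=(b-e)e^{\gamma_0/2},\qquad
R_n(t)=\max\Big\{e^{-y}\,\Phi_{n-\Psi(y)}\big(t-\Lambda(y)\big)\colon
\ y\ge\log^2n,\ \Psi(y)\le n/2\Big\},
\]
\[
T_n=\Lambda(\Psi^{-1}(n/3))\asymp n^{1+s/(1+r)},\qquad
\bar t_n=\sigma^2n\theta_n/4 .
\]

\begin{theo}\label{main}
Assume \eqref{small}--\eqref{env} and $\sigma\ge\sigma_0>0$. There is a
sequence $\va_n\to0$ such that for all large $n$, all $x$ with
$V(x)\le\sqrt n$ and all $0\le t\le T_n$,
\begin{equation}\label{maineq}
(1-\va_n)\Phi_n(t)1_{\{t\le\bar t_n\}}\le\P_x(S_n>t)\le
(1+\va_n)\big(\Phi_n(t)+\beta\,nR_n(t)\big).
\end{equation}
The sequence $\va_n$ and the threshold for $n$ depend only on
$m,\delta,b,\gamma,r,s,\kappa,\kappa_0,\sigma_0$.

Conversely, fix $b,\gamma,r,s,\kappa,\kappa_0$ and any sequence
$0\le t_n=o(T_n)$. For every large $n$ there are a finite chain and a function
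$f$ satisfying \eqref{small}--\eqref{env} with $m=\delta=1$, such that
$\sigma\to\kappa/2$ and, for $x\in C$,
\[
\P_x(S_n>t_n)=(1+o(1))\big(\Phi_n(t_n)+\beta\,nR_n(t_n)\big).
\]
\end{theo}

At the two ends of the range the bound simplifies. Let
\[
t_n^*=\frac{2-\alpha}{2-2\alpha}
\Big((2-2\alpha)A^{-\alpha}\sigma^2n\Big)^{1/(2-\alpha)}.
\]

\begin{coro}\label{zones}
In the setting of Theorem~\ref{main} the following holds.

(i) For every $\eta\in(0,1)$ we have $\P_x(S_n>t)=(1+o(1))\Phi_n(t)$
uniformly in $0\le t\le(1-\eta)t_n^*$. For the extremal chains corresponding
to $t=(1+\eta)t_n^*$, the ratio $\P_x(S_n>t)/\Phi_n(t)$ tends to infinity.

(ii) If $t\le T_n$ and $t^{1-\alpha}/\sqrt n\to\infty$, then
$\P_x(S_n>t)\le(\beta+o(1))\,n\exp(-\Lambda^{-1}(t))$.
\end{coro}

The second theorem holds for every sample size, starting point and confidence
level, and allows $\sigma=0$.

\begin{theo}\label{explicit}
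Assume \eqref{small}--\eqref{env}. For $x\in\ccX$, $n\ge1$ and $z\ge1$ set
$c=4p+\gamma$,
\[
\bar L=c+\log\big(100z(nb+V(x))\big),\qquad
B=G(\bar L)\Big(\Psi(\bar L)+\frac m\delta\big(1+\Psi(c+\log b)\big)\Big).
\]
Then
\[
\P_x\Big(S_n>\max_{0\le y\le z}\big\{\sigma\sqrt{2n(z-y)}+\Lambda(\bar L+y)\big\}
+30Bz\Big)\le2e^{-z}.
\]
\end{theo}

\paragraph{Remarks}
1. Both theorems apply also to $-f$. The threshold in Theorem~\ref{explicit}
is at most $\sigma\sqrt{2nz}+Kz\log^pn+Kz^p$, so \eqref{AB} holds for all $m$
and $r$. In \cite{AB} the scale of the Weibull term grows like $\delta^{-p}$.
Here it is $A=\kappa/(p\gamma)$, which does not depend on $m$, $\delta$ or
$b$, and $m/\delta$ enters only the remainder, linearly.

2. Lema\'nczyk \cite{Le} removed the assumption $m=1$, with $30n\sigma^2$ in
place of $2(1+\eta)n\sigma^2$. Durmus, Moulines, Naumov and Samsonov
\cite{DMNS} obtained the Gaussian coefficient $2\,\mathbf{Var}_\pi S_n$, with
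the Weibull exponent $1/(s+3)$ in place of $1/(s+1)$. With Sheshukova
\cite{DMNSS} they proved moment bounds in terms of $\sigma$ which scale
correctly with the mixing time. Subgeometric chains are treated in \cite{DGM}
and mixing sequences in \cite{MPR}. None of these inequalities determines the
constant in the exponent beyond the Gaussian zone, whereas \eqref{maineq}
concerns the probability itself. Relative error results are known for bounded
functionals of geometrically ergodic chains \cite{KM}, where no large
excursion term appears, and for weakly dependent sequences under assumptions
of a different kind \cite{Ji}.

3. The extremal chains depend on $n$ and $t_n$, so Theorem~\ref{main}
describes the worst case allowed by \eqref{small}--\eqref{env}. A particular
chain may have a lighter tail beyond $t_n^*$. For $s>0$ the range $t=o(T_n)$
contains all deviations of order $n$. For $t\gg T_n$ the descent no longer
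fits into $n$ steps. There we have only Theorem~\ref{explicit}, and we do not
claim that it is optimal.

4. The supermartingale of Lemma~\ref{super} adapts a construction of
\cite{DFMS}, with the accumulated sum in place of time. Bounds such as
Lemma~\ref{poisson} are due to Glynn and Meyn \cite{GM} and Glynn, Lin and Liu
\cite{GLL}. A second Poisson equation is used for the quadratic variation in
\cite{DMNSS}, among others. Sections~\ref{sspec} and \ref{scramer} combine the
spectral method of S.~V.~Nagaev \cite{NaS} with Cram\'er's change of measure.

\medskip
In Section~\ref{sexc} we estimate the excursions which leave a level set of
$V$. In Section~\ref{stool} we study the chain watched on this set. In
Section~\ref{stail} we put the two together and construct the extremal chains.

\section{Excursions under the drift condition}\label{sexc}

\subsection{Notation and preliminaries}

We write $h=\log V$, $c=4p+\gamma$, $\tau=\inf\{k\ge0\colon X_k\in C\}$ and
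$q=\Lambda^{-1}$. The function $q$ is concave and subadditive. The letter $K$
stands for constants depending only on the parameters listed in
Theorem~\ref{main}, and the symbols $O$, $o$, $\asymp$ are uniform in the same
sense. For a level $L\ge\log b$ let
\[
D=\{h\le L\}\supseteq C,\qquad\bar L=L+c,\qquad
\ell=\Psi(\bar L)+\frac m\delta\big(1+\Psi(c+\log b)\big),\qquad
B=\ell\,G(\bar L).
\]
Note that $\Lambda(\bar L)\le B$.

An \emph{excursion} is a maximal run of consecutive times spent outside $C$.
Its \emph{duration} $d$ is the number of these times, and its \emph{area} $a$
is the sum of $G(h(X_i))$ over them. It is \emph{big} if it leaves $D$. Unless
we say otherwise, under $\P_x$ these terms refer to the possibly empty
excursion $0,\ldots,\tau-1$. We denote by $N_k$ the number of big excursions
which start before time $k$.

\subsection{One excursion}

Let $F$ be positive and nondecreasing on $[1,\infty)$. We call an unbounded
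$C^1$ function $W\colon[1,\infty)\to[0,\infty)$ a \emph{potential} for $F$ if
$W'>0$, the function $\phi(v)=v/W'(\log v)$ is concave on $[e,\infty)$, and
\begin{equation}\label{pot}
W(u)-W(u-\gamma u^{-r})\ge F(u)\quad\text{whenever }u-\gamma u^{-r}\ge1 .
\end{equation}
Being positive and concave on a half-line, $\phi$ is nondecreasing. Hence
$v\mapsto W(\log v)$ is concave.

\begin{lema}\label{super}
Let $W$ be a potential for $F$, let $a_k=\sum_{i<k}F(h(X_i))$ and
$H_k=W^{-1}(a_k+W(h(X_k)))$. Then $\exp(H_{k\wedge\tau})$ is a
supermartingale. Consequently $H_\tau$ and $H^*=\max_{k\le\tau}H_k$ satisfy
\[
a_\tau\le W(H_\tau),\qquad\E_xe^{H_\tau}\le V(x),\qquad
\max_{k\le\tau}h(X_k)\le H^*,\qquad\P_x(H^*>u)\le V(x)e^{-u}.
\]
In particular $\P_x(\mathrm{big})\le V(x)e^{-L}$.
\end{lema}

\begin{proof}
For $a\ge0$ let $Q_a(v)=\exp W^{-1}(a+W(\log v))\ge v$. Then
$Q_a'=\phi(Q_a)/\phi>0$ and, almost everywhere,
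$Q_a''=\phi(Q_a)(\phi'(Q_a)-\phi')/\phi^2\le0$. So $Q_a$ is increasing and
concave. On $\{k<\tau\}$, Jensen's inequality, \eqref{drift} and \eqref{pot}
give
\[
\E(e^{H_{k+1}}\mid X_0,\ldots,X_k)\le Q_{a_{k+1}}(PV(X_k))
\le Q_{a_k}(V(X_k))=e^{H_k}.
\]
A nonnegative supermartingale has bounded paths and $a_k\ge kF(1)$, so
$\tau<\infty$ a.s. It remains to use Fatou's lemma and the maximal inequality.
\end{proof}

\begin{lema}\label{pots}
(i) The functions $\Lambda(\cdot+c)$ and $\Psi(\cdot+c)$ are potentials for
$G$ and for $1$ respectively.

(ii) There is a potential for $G$ of the form
$W(u)=\Lambda(u+\gamma_0/2+o(1))$, $u\to\infty$. The same is true for
$G-\kappa/2$, with $\Lambda_-=\Lambda-\kappa\Psi/2$ in place of $\Lambda$.
\end{lema}

\begin{proof}
If $w>0$ is smooth, the second derivative of $v/w(\log v)$ has the sign of
\begin{equation}\label{sign}
2(w')^2/w-w'-w''.
\end{equation}

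(i) For $w=\Lambda'$ we have $0\le uw'\le(p-1)w$ and $uw''\ge-w'$, so
\eqref{sign} is nonpositive for $u\ge2p-1$. The left hand side of \eqref{pot}
is at least $\gamma u^{-r}\Lambda'(u+c-\gamma)\ge\gamma u^{-r}\Lambda'(u)=G(u)$.
The same argument applies to $\Psi$.

(ii) Choose $0<\iota<\min(1,p-1)$, with $\iota<r$ if $r>0$, and let
$w(u)=\Lambda'(u)+\frac{\gamma_0}2\Lambda''(u)+u^{p-2-\iota}$. The mean of $w$
over $[u-\gamma u^{-r},u]$ equals
\[
\Lambda'(u)+\tfrac12(\gamma_0-\gamma u^{-r})\Lambda''(u)+O(u^{p-3})
+(1+o(1))u^{p-2-\iota},
\]
which is at least $\Lambda'(u)$ for $u\ge u_1$, say. Moreover
$w'\asymp u^{p-2}$, while the other terms of \eqref{sign} are $O(u^{p-3})$. So
we may assume that $w$ is positive and increasing and that \eqref{sign} is
negative on $[u_1-\gamma,\infty)$.

Put $W(u)=\int_1^uw(\max(v,u_2))\,dv$, where $u_2\ge u_1$ is so large that
$\gamma u_1^{-r}w(u_2)\ge G(u_1)$. Then \eqref{pot} holds both for $u\ge u_1$
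and for $u<u_1$. The function $\phi$ is linear up to $e^{u_2}$, its slope
drops at this point, and it is concave afterwards. Finally
$W=\Lambda+\frac{\gamma_0}2\Lambda'+O(u^{p-1-\iota})$ and
$\Lambda'\asymp u^{p-1}$, which gives the required form. The proof for
$G-\kappa/2$ is identical.
\end{proof}

We shall also need tail bounds for $\pi$. By Kac's formula
\cite[Theorem 10.0.1]{MT}, for $g\ge0$ vanishing on $C$,
\[
\pi g=\int_C\pi(dx)\int P(x,dx')\,\E_{x'}\sum_{i<\tau}g(X_i).
\]
Together with Lemmas~\ref{super} and \ref{pots}(i) this gives, for $j\ge0$,
\[
\pi\big(G(h)\Lambda(h+c)^j1_{D^c}\big)\le
be^{-L}\int_0^\infty\Lambda(\bar L+y)^{j+1}e^{-y}\,dy ,
\]
and similarly with $1,\Psi$ in place of $G,\Lambda$. In particular all moments
of $h$ under $\pi$ are finite. Since $\bar L\ge4p$, we have
$\Lambda(\bar L+y)\le\Lambda(\bar L)e^{y/4}$, and likewise for $\Psi$. Thus
\begin{equation}\label{pitail}
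\pi(D^c)\le2be^{-L}\ell,\qquad
\pi\big(|f|\Lambda(h+c)^j1_{D^c}\big)\le2be^{-L}B^{j+1},\quad j=0,1 .
\end{equation}

\subsection{Several excursions}

Suppose that each excursion is given a \emph{height} $H\ge L$, which is a
function of the states it visits and of the point at which it returns to $C$.
Let $Y_k$ be the sum of $H-L$ over the big excursions which start before time
$k$. For fixed numbers $\theta,\chi$ let $\Sigma_k$ be the sum of
$\theta f(X_i)-\chi$ over those $i<k$ which belong to no big excursion.

\begin{lema}\label{count}
Assume that for all $x$ and all $0\le k\le n$,
\[
\E_x[e^H;\mathrm{big}]\le\lambda V(x),\qquad
\E_x[e^{\theta S_k-k\chi};X_0,\ldots,X_{k-1}\in D]\le\Gamma .
\]
Then for $j\ge0$,
\[
\E_x[e^{\Sigma_n+Y_n};N_n=j]\le\Gamma\big(\Gamma\lambda e^{-L}(nb+V(x))\big)^j .
\]
\end{lema}

\begin{proof}
Let $u_j(x)=\max_{0\le k\le n}\E_x[e^{\Sigma_k+Y_k};N_k=j]$, so that
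$u_0\le\Gamma$. For $j\ge1$ split according to the starting time $i<n$ of the
first big excursion. Before time $i$ the chain stays in $D$, and
$X_{i-1}\in C$ if $i\ge1$. The Markov property at the start and at the end of
this excursion yields
\[
u_j(x)\le\Gamma\lambda e^{-L}\big(V(x)+(n-1)b\big)\sup_Cu_{j-1}.
\]
Since $V\le b$ on $C$, the lemma follows by induction.
\end{proof}

The heights $H^{(1)},\ldots,H^{(N_n)}$ will be merged by means of the
following inequality, valid for convex $g$ on $[L,\infty)$ and $N_n\ge1$:
\begin{equation}\label{merge}
\sum_{j\le N_n}g(H^{(j)})\le g(L+Y_n)+(N_n-1)g(L).
\end{equation}

\section{The main tool. The chain watched on a level set}\label{stool}

Let $(\tX_i)$ be the sequence of successive positions of the chain in $D$. It
is a Markov chain, with a transition function $\tP$ and the invariant measure
$\tilde\pi=\pi(\cdot\,|D)$ (see \cite[Section 10.4]{MT}). Let
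$\tS_k=\sum_{i<k}f(\tX_i)$ and $\tilde\mu=\tilde\pi f$. On the event
$\{X_0,\ldots,X_{k-1}\in D\}$ we have $\tS_k=S_k$. We write $\|\cdot\|$ for
the supremum norm on $D$ and for the corresponding operator norm.

\subsection{The Poisson equation and a Bernstein bound}

\begin{lema}\label{poisson}
There is a kernel $\ccG$ with $\ccG(G(h))\le\Lambda(h+c)+B$ and
$\E_x\sum_{i<\tau}1_D(X_i)\le\ccG1_D(x)\le\ell$, such that for every $g$ with
$\pi g=0$ and $g/G(h)$ bounded,
\[
\ccG g-P\ccG g=g,\qquad
\sigma^2(g):=\lim_nn^{-1}\E_\pi\Big(\sum_{i<n}g(X_i)\Big)^2
=\pi(2g\,\ccG g-g^2).
\]
If $g$ vanishes outside $D$, then $u=\ccG g$ satisfies $u-\tP u=g$ on $D$ and
$\|u\|\le\ell\|g\|$.
\end{lema}

\begin{proof}
Wait until the chain is in $C$, say at time $i$. Let it run for $m$ steps and
declare a success with probability
$\delta\frac{d\nu}{dP^m(X_i,\cdot)}(X_{i+m})$. In case of a success set
$\rho=i+m$, and otherwise repeat the procedure from time $i+m$. Then $X_\rho$
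has law $\nu$, and the expected number of visits to $C$ before $\rho$ is at
most $m/\delta$. Let $\ccG g(x)=\E_x\sum_{i<\rho}g(X_i)$.

If $W$ is a potential for $F$, Jensen's inequality gives
$P(W(h))+F(h)\le W(h)+(W+F)(\log b)1_C$. By optional stopping,
\[
\ccG(F(h))\le W(h)+\frac m\delta(W+F)(\log b).
\]
Lemma~\ref{pots}(i) now gives the bound on $\ccG(G(h))$ and shows that
$\ccG1\le\ell$ on $D$. The Markov property at the first visit to $D$ gives
$\ccG1_D\le\ell$ everywhere.

By Dynkin's formula $\delta_x\ccG(I-P)=\delta_x-\nu$. Hence the finite signed
measure $\delta_x\ccG-\delta_xP\ccG-\delta_x$ is invariant, and so it is a
multiple of $\pi$. Integrating $g$ against it we get the Poisson equation. As
$\ccG g\in L^2(\pi)$, the sum $\sum_{i<n}g(X_i)$ differs from a martingale
with stationary increments by a term bounded in $L^2$. The increments have
variance $\pi((\ccG g)^2-(P\ccG g)^2)$, which is the stated formula. If $g=0$
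outside $D$, the Markov property at the first visit to $D$ shows that
$Pu=\tP u$ on $D$.
\end{proof}

Let $f_1=(f-\tilde\mu)1_D$, $u=\ccG f_1$ and
$\tilde\sigma^2=\tilde\pi(f_1(u+\tP u))=\sigma^2(f_1)/\pi(D)$. We have
$\|f_1\|\le2G(\bar L)$ and $\|u\|\le2B$.

\begin{lema}\label{meanvar}
If $\ell\le n\le e^L/(100b)$, then $n|\tilde\mu|\le B$ and
$\sqrt n\,|\tilde\sigma-\sigma|\le B$.
\end{lema}

\begin{proof}
By \eqref{pitail}, $\pi(D^c)\le\ell/(50n)\le1/50$ and
$|\tilde\mu|\pi(D)=|\pi(f1_{D^c})|\le B/(50n)$. This gives the first bound.
Let $f_2=f-f_1=f1_{D^c}+\tilde\mu1_D$. Then $|\ccG f_2|\le\Lambda(h+c)+2B$,
which is at most $3B$ on $D$. By \eqref{pitail} again,
\[
\sigma^2(f_2)\le2\pi|f_2\,\ccG f_2|\le\frac{12B^2}{50n},\qquad
0\le\tilde\sigma^2-\sigma^2(f_1)=\tilde\sigma^2\pi(D^c)\le\frac{8B^2}{50n}.
\]
Both bounds are below $B^2/(4n)$, and $\sigma(\cdot)$ is a seminorm.
\end{proof}

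\begin{prop}\label{bern}
Let $n\le e^L/(100b)$ and $\bar\sigma=\sigma+B/\sqrt n$. For $x\in D$,
$k\le n$ and $0\le\theta<1/(20B)$,
\[
\E_xe^{\theta\tS_k}\le\exp\big(7B\theta+k\chi(\theta)\big),\qquad
\chi(\theta)=\frac{\bar\sigma^2\theta^2}{2(1-20B\theta)}.
\]
\end{prop}

\begin{proof}
If $n<\ell$, then $\tS_k\le B$. So let $n\ge\ell$ and $\theta>0$. By
Lemma~\ref{meanvar}, $\tS_k\le M_k+5B$, where
$M_k=\sum_{i=1}^k(u(\tX_i)-\tP u(\tX_{i-1}))$. This martingale has increments
bounded by $4B$, and $\langle M\rangle_k=\sum_{i<k}w(\tX_i)$ with
\[
w=\tP u^2-(\tP u)^2=\tP u^2-u^2+f_1(u+\tP u).
\]
The last term has norm at most $8BG(\bar L)$. Applying Lemma~\ref{poisson} to
it after centering, we get $w-\tilde\sigma^2=v-\tP v$, where $v$ has
oscillation at most $4B^2+32B^2$. We may assume that $0\le v\le36B^2$.

For $0\le\xi<1/(36B^2)$ let $\xi'=\xi/(1-36B^2\xi)$ and $U=1+\xi'v$. Then
$\tP U=U-\xi'w+\xi'\tilde\sigma^2\le U\exp(\xi'\tilde\sigma^2-\xi w)$, and so
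\[
\E_xe^{\xi\langle M\rangle_k}\le\exp\big(\xi'(k\tilde\sigma^2+36B^2)\big).
\]
On the other hand, by \cite{Fr},
$\E_x\exp\big(\lambda M_k-\frac{\lambda^2\langle M\rangle_k}{2(1-4B\lambda/3)}\big)\le1$
for $0\le\lambda<3/(4B)$. Take
\[
\va=4B\theta,\qquad\lambda=\frac\theta{1-\va},\qquad
\xi=\frac{\theta^2}{2\va(1-16B\theta/3)},\qquad\text{so that}\quad
\va\xi'=\frac{\theta^2}{2(1-59B\theta/6)}.
\]
H\"older's inequality with the weights $1-\va$ and $\va$ gives
$\E_xe^{\theta M_k}\le\exp(\va\xi'(k\tilde\sigma^2+36B^2))$. It remains to
note that $36B^2\va\xi'\le2B\theta$ and $\tilde\sigma\le\bar\sigma$.
\end{proof}

\subsection{The Laplace transform}\label{sspec}

The chain may be periodic. We deal with this by adding a short random delay
$J$ to the time.

\begin{prop}\label{spec}
For $L\ge K$ there are a radius $\zeta_0\ge L^{-K}$, an integer random
variable $J$ independent of the chain with $0\le J\le J^*\le L^K$, and
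functions $\psi_L(\zeta)$, $\omega_x(\zeta)$, $U_\zeta$, analytic for
$|\zeta|\le\zeta_0$, such that $\psi_L(0)=\omega_x(0)=0$, $|\psi_L|\le1$,
$|\omega_x|\le K$, and the following holds for $x\in D$ and $k\ge0$.

(a) $e^{\zeta f}\tP U_\zeta=e^{\psi_L(\zeta)}U_\zeta$ and
$\|U_\zeta-1\|\le1/3$. For real $\zeta$,
$\frac12\le\E_xe^{\zeta\tS_k-k\psi_L(\zeta)}\le2$.

(b) $\E_xe^{\zeta\tS_{k+J}}=e^{k\psi_L(\zeta)+\omega_x(\zeta)}
+O\big(e^{-L+k\psi_L(\mathrm{Re}\,\zeta)}\big)$.

(c) The law of $\tX_J$ under $\P_x$ is within $Ke^{-L}$ of $\tilde\pi$ in
total variation.

(d) For $j\le j_0$ the limits $c_j=\lim_{L\to\infty}\psi_L^{(j)}(0)$ exist,
$|c_j|\le K$ and $|\psi_L^{(j)}(0)-c_j|\le Ke^{-L/(j+2)}$. Moreover $c_1=0$
and $c_2=\sigma^2$.
\end{prop}

\begin{proof}
Let $\tP_\zeta=e^{\zeta f}\tP$, $\Pi g=\tilde\pi g$,
$\ell'=\lceil L\ell\rceil$, $\zeta_0=1/(L\ell'G(\bar L))$ and
$\ccA_\zeta=\frac1{\ell'}\sum_{i<\ell'}\tP_\zeta^i$. By Lemma~\ref{poisson},
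$g-\Pi g=(I-\tP)v$ with $\|v\|\le2\ell\|g\|$, so $\|\ccA_0-\Pi\|\le4/L$. Hence
$\|\ccA_\zeta-\Pi\|\le6/L$ for $|\zeta|\le\zeta_0$.

The resolvent $(\xi-\Pi)^{-1}=\Pi/(\xi-1)+(I-\Pi)/\xi$ is bounded by an
absolute constant outside the discs $|\xi-1|<1/3$ and $|\xi|<1/3$. By the
Neumann series, for large $L$ the spectrum of $\ccA_\zeta$ lies in these
discs. The Riesz projection $\Pi_\zeta$ corresponding to the first disc is
analytic in $\zeta$, and
\[
\|\Pi_\zeta-\Pi\|\le K/L,\qquad\|\ccA_\zeta^i(I-\Pi_\zeta)\|\le K3^{-i}.
\]
In particular $\Pi_\zeta$ has rank one. It commutes with $\tP_\zeta$, so
$U_\zeta=\Pi_\zeta1=1+O(1/L)$ is an eigenfunction of both $\tP_\zeta$ and
$\ccA_\zeta$. The eigenvalues are $1+O(1/L)$, and we denote them by
$e^{\psi_L(\zeta)}$ and $\lambda(\zeta)$. For real $\zeta$ the function
$U_\zeta$ is real, and (a) follows.

Let $J$ be the sum of $\lceil L\rceil$ independent variables, uniform on
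$\{0,\ldots,\ell'-1\}$. Then
$\E_xe^{\zeta\tS_{k+J}}=\tP_\zeta^k\ccA_\zeta^{\lceil L\rceil}1(x)$. Writing
$1=U_\zeta+(I-\Pi_\zeta)1$ and using (a), we get (b) with
$e^{\omega_x(\zeta)}=\lambda(\zeta)^{\lceil L\rceil}U_\zeta(x)$. Part (c)
holds because $\ccA_0^i-\Pi=(\ccA_0-\Pi)^i$.

To prove (d) let $L\le L'\le L+1$ and $N=\lceil e^{L/(j+1)}\rceil$. The values
of $\ell'$, $\zeta_0$ and $J$ chosen for $L'$ work for $L$ as well, and by (a)
they lead to the same function $\psi_L$. For $|\zeta|\le\zeta_0/N$ we have
$|N\psi_L|\le1$ by the Schwarz lemma, so (b) gives
$\log\E_xe^{\zeta\tS_{N+J}}=N\psi_L(\zeta)+\omega_x(\zeta)+O(e^{-L})$. By
Cauchy's estimates, the $j$-th cumulant of $\tS_{N+J}$ is
$N\psi_L^{(j)}(0)+O(L^K)$, and similarly for $L'$.

For $x\in C$ the sums $\tS_{N+J}$ corresponding to $L$ and $L'$ are bounded by
$NL^K$. They coincide outside an event of probability at most
$(N+J^*)be^{-L}$. Expressing cumulants through moments, we see that their
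$j$-th cumulants differ by at most $L^KN^{j+1}e^{-L}\le L^K$. Thus
$|\psi_L^{(j)}(0)-\psi_{L'}^{(j)}(0)|\le L^K/N$. Summation gives the
convergence and its rate, and $|c_j|\le K$ follows by fixing $L$. Finally,
differentiating the equation in (a) twice at $0$ and integrating against
$\tilde\pi$, we get $\psi_L'(0)=\tilde\mu$ and $\psi_L''(0)=\tilde\sigma^2$.
By Lemma~\ref{meanvar} these tend to $0$ and $\sigma^2$.
\end{proof}

\subsection{Cram\'er's approximation}\label{scramer}

In this subsection $\sigma\ge\sigma_0$, $n$ is large and $L=\log^2n$. By
Taylor's formula, Proposition~\ref{spec}(d) and the inequality
$n\theta_n^{j_0}\le1$, on $[0,\theta_n]$ we have
\begin{equation}\label{taylor}
n|\psi_L-\psi|=o(1),\qquad n|\psi_L'-\psi'|\le L^K,\qquad
\psi_L''=\sigma^2+o(1),\qquad\psi''=\sigma^2+o(1).
\end{equation}
In particular $0\le\psi(\theta)\le\sigma^2\theta^2$ there, and
\begin{equation}\label{mgf}
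\E_xe^{\theta\tS_k}\le3e^{k\psi(\theta)},\qquad
x\in D,\ k\le n,\ 0\le\theta\le\theta_n.
\end{equation}
We record three properties of $\Phi_k$, for $k\in[n/3,n]$:
\begin{equation}\label{props}
\Phi_k(v)\asymp\frac{e^{-I_k(v)}}{1+\sqrt{I_k(v)}},\qquad
e^{-I_k(v)}\le K\sqrt n\,\Phi_k(v)\ \text{ if }v\le\bar t_n,\qquad
I_k(v)\ge2q(v)\ \text{ if }v\ge\bar t_n .
\end{equation}
The first is the usual estimate of $\bar\Phi$, and it implies the second. For
the third, the choice $\theta=\theta_n/8$ gives $I_k(v)\ge\theta_nv/16$, while
$q(v)\le Kv^\alpha$ and $\theta_n\bar t_n^{\,1-\alpha}\to\infty$.

\begin{prop}\label{cramer}
Let $Z=\tS_{k_1}+\tS'_{k_2}$, where the sums come from two independent copies
of $(\tX_i)$ started anywhere in $D$, $k_1,k_2\ge0$ and
$k=k_1+k_2\in[n/3,n]$. Uniformly in $|\Delta|\le L^K$,
\[
\P(Z>v+\Delta)=(1+o(1))\Phi_k(v)\ \text{ if }v\le\bar t_n,\qquad
\P(Z>v+\Delta)\le Ke^{-2q(v)}\ \text{ if }v\ge\bar t_n .
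\]
Moreover, if $V(x)\le\sqrt n$ and $0\le t\le\bar t_n$, then
$\P_x(S_n>t,\,N_n=0)=(1+o(1))\Phi_n(t)$.
\end{prop}

\begin{proof}
The case $v\ge\bar t_n$ follows from \eqref{mgf}, \eqref{props} and
Chebyshev's inequality. Let $v\le\bar t_n$. Adding independent copies of $J$
to $k_1$ and $k_2$ changes $Z$ by at most $L^K$. So it suffices to treat the
new variable, which we again call $Z$. It satisfies
Proposition~\ref{spec}(b), with a sum of two functions $\omega_x$ in place of
one.

Choose $\theta\in[0,\theta_n]$ with $k\psi'(\theta)=v_+$, which is possible by
\eqref{taylor}. Let $\P^\theta$ have density proportional to $e^{\theta Z}$,
and let $s_\theta^2=k\psi_L''(\theta)$. By Proposition~\ref{spec}(b), Cauchy's
estimates and \eqref{taylor}, for real $|\xi|\le\zeta_0/4$,
\[
\E^\theta e^{i\xi(Z-v_+-\Delta)}
=\exp\Big(-\tfrac12s_\theta^2\xi^2+O\big(L^K(|\xi|+n|\xi|^3)\big)\Big)
+O(e^{-L}).
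\]
Hence there is $\xi_0\ge L^{-K}$ such that for $|\xi|\le\xi_0$ this function
differs from $e^{-s_\theta^2\xi^2/2}$ by at most
$L^K(|\xi|+n|\xi|^3)e^{-s_\theta^2\xi^2/4}+Ke^{-L}$. For $|\xi|\le n^{-2}$ we
use instead the trivial bound $nL^K|\xi|$. By Esseen's smoothing inequality
\cite[XVI.3]{Fe}, the law of $Z-v_+-\Delta$ under $\P^\theta$ is within
Kolmogorov distance $L^K/\sqrt n$ of $N(0,s_\theta^2)$.

For $v\le0$ we have $\theta=0$ and $\Phi_k(v)\ge1/2$, so the claim follows.
For $v>0$ let $\mathcal M(u)=e^{u^2/2}\bar\Phi(u)$. Integration by parts gives
\begin{align*}
\P(Z>v+\Delta)&=\E e^{\theta(Z-v-\Delta)}\;
\E^\theta\big[e^{-\theta(Z-v-\Delta)};Z>v+\Delta\big]\\
&=(1+o(1))e^{-I_k(v)}\big(\mathcal M(\theta s_\theta)+O(L^K/\sqrt n)\big).
\end{align*}
The error term is negligible, since
$\mathcal M(\theta s_\theta)\ge1/(K\theta_n\sqrt n)$. By \eqref{taylor},
$\theta s_\theta=(1+o(1))\sqrt{2I_k(v)}$. As $\mathcal M(u)$ decreases and
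$u\mathcal M(u)$ increases on $[0,\infty)$, we get
$\mathcal M(\theta s_\theta)=(1+o(1))\mathcal M(\sqrt{2I_k(v)})$. This proves
the first assertion.

For the last assertion it remains to show that
$\P_x(\tS_n>t,\,N_n\ge1)=o(\Phi_n(t))$. Let $\varsigma$ be the number of
visits of an excursion to $D$. From every starting point
$\E\varsigma\le\ell$, so the Markov property gives
$\P(\varsigma>j\lceil2\ell\rceil)\le2^{-j}$. Since $\theta_nB\to0$, the
Cauchy--Schwarz inequality yields
$\E_{x'}[e^{\theta G(L)\varsigma};\mathrm{big}]\le KV(x')e^{-L/2}$ for all
$x'$ and $0\le\theta\le\theta_n$. Split according to the start of the first
big excursion, and apply \eqref{mgf} before and after it. This gives
\[
\E_x[e^{\theta\tS_n};N_n\ge1]\le Kne^{-L/2}e^{n\psi(\theta)}.
\]
By Chebyshev's inequality and \eqref{props}, the probability in question is at
most $Kn^{3/2}e^{-L/2}\Phi_n(t)$.
\end{proof}

\section{Tail estimates for additive functionals}\label{stail}

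\subsection{The explicit inequality}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Take $L=\bar L-c$ and the height $H=\max(L,H_\tau)$, where $H_\tau$
corresponds to the potential $\Lambda(\cdot+c)$. Then $a\le\Lambda(H+c)$. For
$0\le\theta<1/(20B)$, Lemma~\ref{super} and Proposition~\ref{bern} show that
Lemma~\ref{count} applies with $\lambda=2$, $\Gamma=e^{7B\theta}$ and
$\chi=\chi(\theta)$. On $\{N_n\ge1\}$, by \eqref{merge},
\[
\theta S_n-n\chi(\theta)\le\Sigma_n+\theta\Lambda(\bar L+Y_n)+\theta BN_n .
\]
Since $2e^{8B\theta}e^{-L}(nb+V(x))\le3/(100z)$, summation over the values of
$N_n$ gives
\[
\E_x[e^{\theta S_n};N_n=0]\le e^{7B\theta+n\chi(\theta)},\qquad
\E_x\big[e^{\theta(S_n-\Lambda(\bar L+Y_n))+Y_n};N_n\ge1\big]
\le\frac{e^{7B\theta+n\chi(\theta)}}{30z}.
\]
Let $Q(w)=7B+\bar\sigma\sqrt{2nw}+20Bw$. The standard optimization in
Bernstein's inequality gives
$\inf_\theta(7B\theta+n\chi(\theta)-\theta Q(w))=-w$. For $w\le z$ we have
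$Q(w)\le\sigma\sqrt{2nw}+30Bz$. Hence the threshold $t$ of the theorem
satisfies $t\ge Q(z-y)+\Lambda(\bar L+y)$ for all $y\in[0,z]$. It follows that
$\P_x(S_n>t,N_n=0)\le e^{-z}$ and that for integers $1\le j\le z$,
\[
\P_x(S_n>t,\ N_n\ge1,\ j-1\le Y_n<j)\le
\frac{e^{-(j-1)}e^{-(z-j)}}{30z}=\frac{e^{1-z}}{30z}.
\]
The choice $\theta=0$ gives the same bound for
$\P_x(N_n\ge1,Y_n\ge\lfloor z\rfloor)$. These at most $2z$ terms add up to
less than $e^{-z}$.
\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of \eqref{maineq}]
Let $L=\log^2n$. The lower bound is contained in Proposition~\ref{cramer}. For
the upper bound write $y_n=\Psi^{-1}(n/2)$, $R=R_n(t)$ and
\[
\ccR(y)=e^{-y}\Phi_{n-\Psi(y)}(t-\Lambda(y)),\qquad
g_\theta(y)=\theta\Lambda(y)-\psi(\theta)\Psi(y),\quad0\le\theta\le\theta_n .
\]
Since $\psi(\theta)\le\kappa\theta/2$, the function $g_\theta$ is convex and
nondecreasing on $[1,\infty)$. Also $g_\theta(L)\le1$. Taking
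$y=\max(q(t),L)$, and using the first relation in \eqref{props}, we get
respectively
\begin{equation}\label{Rlow}
R\ge\tfrac12e^{-\max(q(t),L)},\qquad\ccR(L)\le Ke^{-L}\Phi_n(t).
\end{equation}
Moreover, for $L\le y\le y_n$,
\begin{equation}\label{crude}
\min_{0\le\theta\le\theta_n}e^{-y-\theta t+n\psi(\theta)+g_\theta(y)}
=e^{-y-I_{n-\Psi(y)}(t-\Lambda(y))}\le K\sqrt n\,R .
\end{equation}
This is immediate from \eqref{props} if $t-\Lambda(y)\le\bar t_n$. Otherwise
the middle term is at most $e^{-y-q(t-\Lambda(y))}\le e^{-q(t)}\le2R$. Let
$\ccY$ be the set of the numbers $y_n,y_n-1,\ldots$ which are at least $L$. It
has at most $Kn$ elements.

\medskip\noindent
\emph{Step 1. The height.} We construct a height such that for all $x'$ and
$0\le\theta\le\theta_n$,
\begin{equation}\label{H1}
a\le\Lambda(H),\qquad\theta a-\psi(\theta)d\le g_\theta(H),\qquad
d\le(1+o(1))\Psi(H),
\end{equation}
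\begin{equation}\label{H2}
\E_{x'}[e^H;H>L]\le(1+o(1))e^{\gamma_0/2}(V(x')-e),\qquad
\E_{x'}[e^H;\mathrm{big}]\le KV(x').
\end{equation}
Let $H',H'',H'''\ge1$ be the variables $H_\tau$ corresponding to the
potentials for $G$ and $G-\kappa/2$ from Lemma~\ref{pots}(ii) and to
$\Psi(\cdot+c)$. Choose $\eta=\eta_n\to0$ with $\eta\ge1/L$ such that the
first potential is at most $\Lambda(u+\gamma_0/2+\eta)$ for $u\ge L/2$. Set
\[
H=\max\big(L,\ H'+\gamma_0/2+2\eta,\ H''-\log L,\ H'''-\log L\big).
\]
By Lemma~\ref{super},
\[
a\le\Lambda(H-\eta),\qquad a-\kappa d/2\le\Lambda_-(H+2\log L),\qquad
d\le\Psi(H+2\log L).
\]
For $\theta>0$ add the first two inequalities with the weights $1-\lambda$ and
$\lambda=2\psi(\theta)/(\kappa\theta)\le K\theta_n$. On $[H-\eta,H+2\log L]$
both $\Lambda'$ and $\Lambda_-'$ are of order $H^{p-1}$, and
$\lambda\log L=o(\eta)$. Therefore
\[
a-d\psi(\theta)/\theta\le(1-\lambda)\Lambda(H)+\lambda\Lambda_-(H)
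=g_\theta(H)/\theta,
\]
and \eqref{H1} follows. On $\{H>L\}$ we have
\[
e^H\le(1+o(1))\Big(e^{\gamma_0/2}(e^{H'}-e)+L^{-1}(e^{H''}-e)
+L^{-1}(e^{H'''}-e)\Big),
\]
so \eqref{H2} follows from Lemma~\ref{super}. Since
$\theta G(h)\ge\psi(\theta)$, the inequalities \eqref{H1} also hold for the
area and duration of any initial segment of the excursion.

\medskip\noindent
\emph{Step 2. Reduction to one big excursion.} By Proposition~\ref{cramer} and
\eqref{Rlow},
\[
\P_x(S_n>t,N_n=0)\le(1+o(1))\Phi_n(t)+o(R).
\]
Lemma~\ref{count} together with \eqref{mgf}, \eqref{merge}, \eqref{H1} and
\eqref{H2} gives, for $j\ge1$,
\[
\E_x\big[e^{\theta S_n-n\psi(\theta)-g_\theta(L+Y_n)+Y_n};N_n=j\big]
\le(Kne^{-L})^j .
\]
With $\theta=0$ we get $\P_x(N_n\ge1,L+Y_n>y_n)\le Kne^{-y_n}$. This is
$o(nR)$ by \eqref{Rlow}, because $\Psi(q(t))\le n/3$. For $y\in\ccY$, taking
the optimal $\theta$ in \eqref{crude}, we get
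\[
\P_x(S_n>t,\ N_n\ge2,\ y-1<L+Y_n\le y)\le Kn^{5/2}e^{-L}R,
\]
and the sum over $\ccY$ is $o(R)$. Let $E_j$ be the event that $S_n>t$,
$N_n=1$, and the big excursion starts at time $j$ and has height at most
$y_n$. (For $j\ge n$ it is empty.) It remains to prove that
\begin{equation}\label{goal}
\sum_j\P_x(E_j)\le(\beta+o(1))nR+o(\Phi_n(t)).
\end{equation}

\medskip\noindent
\emph{Step 3. An excursion independent of the past.} Fix $0\le i<n$. For a
chain started at $x'$, let $a'$ be the area of the first $d'=\min(d,n-i)$
steps of its initial excursion. Let $\tS'$ denote the sums of the watched
chain started at $X_\tau$. Put $k'=(n-i-J^*-1-d)_+$, $\Delta=2(J^*+1)G(L)$ and
\[
\Theta_i(w,x')=\P_{x'}\big(\mathrm{big},\ H\le y_n,\
w+a'+\tS'_{k'}>t-\Delta\big).
\]
We claim that for every fixed $x'$,
\begin{equation}\label{indep}
\E_x\Theta_i(\tS_i,x')\le\big(e^{\gamma_0/2}(V(x')-e)+o(1)V(x')\big)R
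+KV(x')\ccR(L).
\end{equation}
Condition on the excursion and on $X_\tau$, and assume that $H\le y_n$. By
\eqref{H1} the number $k=i+k'$ satisfies $n-\Psi(H)-o(n)\le k\le n-d'$. So
Proposition~\ref{cramer} applies to $Z=\tS_i+\tS'_{k'}$ with $v=t-a'$.

If $t-a'>\bar t_n$, the conditional probability is at most
$Ke^{-2q(t-a')}=o(e^{H-q(t)})=o(e^HR)$. Otherwise it equals
$(1+o(1))\Phi_k(t-a')$, and
\begin{equation}\label{comp}
\Phi_k(t-a')\le(1+o(1))\Phi_{n-\Psi(H)}(t-\Lambda(H))=(1+o(1))e^H\ccR(H).
\end{equation}
Indeed, for $t\ge\Lambda(H)$ the inequalities \eqref{H1} and $k\le n-d'$ give
$I_k(t-a')\ge I_{n-\Psi(H)}(t-\Lambda(H))$. For $a'\le t<\Lambda(H)$ the
number $1/2$ lies between the two values of $\Phi$. For $t<a'$ both are
Gaussian probabilities, and we use $a'\le\Lambda(H)$ and
$k\ge(1-o(1))(n-\Psi(H))$. We now integrate, using \eqref{H2} and treating
$\{H>L\}$ and $\{H=L\}$ separately. This gives \eqref{indep}.

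We also need a rough bound in which $w$ and $x'$ are separated. For
$y\in\ccY$ let $\vartheta_y$ be optimal in \eqref{crude}. By \eqref{H2},
$\P_{x'}(\mathrm{big},H>y-1)\le KV(x')e^{-y}$. On $\{y-1<H\le y\}$ apply
Chebyshev's inequality to $\tS'_{k'}$, using \eqref{mgf}, \eqref{H1} and
$k'\le n-i-d'$. We obtain
\[
\Theta_i(w,x')\le V(x')\bar\Theta_i(w),\qquad
\bar\Theta_i(w)=K\sum_{y\in\ccY}
e^{-y+\vartheta_y(w-t)+(n-i)\psi(\vartheta_y)+g_{\vartheta_y}(y)} .
\]
By \eqref{mgf} and \eqref{crude}, $\E_x\bar\Theta_i(\tS_i)\le Kn^{3/2}R$.

\medskip\noindent
\emph{Step 4. Decoupling.} Let $i\le j\le i+J^*+1$. On $E_j$ the chain stays
in $D$ before time $j$, and also from the end of the big excursion up to time
$n-1$. The latter period has between $k'$ and $k'+J^*+1$ steps. Hence on $E_j$
we have $S_n\le\tS_i+a'+\tS'_{k'}+\Delta$, where $a'$ and $\tS'_{k'}$ are
computed from $(X_j,X_{j+1},\ldots)$. For $j>i$ the Markov property gives
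\[
\P_x(E_j)\le\E_x\Xi_i(\tS_i,\tX_{j-1}),\qquad
\Xi_i(w,x'')=1_C(x'')\int P(x'',dx')\Theta_i(w,x')\le b\,\bar\Theta_i(w).
\]
Put $j=i+1+J$ and average over $J$. By Proposition~\ref{spec}(c), applied
conditionally on $\tX_0,\ldots,\tX_i$, and by \eqref{indep},
\begin{align*}
\sum_l\P(J=l)\P_x(E_{i+1+l})
&\le\int\E_x\Xi_i(\tS_i,x'')\,\tilde\pi(dx'')+Ke^{-L}\E_x\bar\Theta_i(\tS_i)\\
&\le(\beta+o(1))R+K\ccR(L).
\end{align*}
The sum of the left hand side over $0\le i<n$ is at least
$\sum_{j>J^*}\P_x(E_j)$. Moreover $n\ccR(L)=o(\Phi_n(t))$ by \eqref{Rlow}. For
$j\le J^*$ we take $i=0$, so that $\tS_i=0$, and \eqref{indep} gives directly
\[
\sum_{j\le J^*}\P_x(E_j)\le K(V(x)+J^*b)R=o(nR).
\]
This proves \eqref{goal}.
\end{proof}

\subsection{The extremal chains}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Write $t=t_n$ and $L=\log^2n$. Consider first the chain of independent uniform
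signs on $C=\{-1,1\}$, with $V=e$ and $f(\pm1)=\pm\kappa/2$. For this chain
$\psi_L(\zeta)=\log\cosh(\kappa\zeta/2)$. Until the last paragraph of the
proof, $\Phi_k$, $\ccR$, $R$ and $\bar t_n$ refer to it. Let $y$ be a
maximizer of $\ccR$. By \eqref{Rlow}, $y\le\max(q(t),L)+1$, so
$\Psi(y)=o(n)$. Also $t-\Lambda(y)\le\bar t_n$, since otherwise \eqref{props}
would give $\ccR(y)=o(e^{-q(t)})=o(R)$.

For a large number $u_0$ let $u_{j+1}=u_j-\gamma u_j^{-r}$. Let $d$ be the
last index with $u_d\ge1$, and let $a=\sum_{j<d}G(u_j)$. For
$0\le\va\le\kappa/2$ put $\Lambda_\va=\Lambda-\va\Psi$. By convexity
$\Lambda_\va(u_j)-\Lambda_\va(u_{j+1})\le G(u_j)-\va$, so
$a-\va d\ge\Lambda_\va(u_0)-K$. If $r=0$, the midpoint rule gives the finer
formula $a-\va d=\Lambda_\va(u_0+\gamma/2)+o(u_0^s)$. Since
$\Lambda_\va'(u)\asymp u^{p-1}$, in both cases we can choose
$u_0=y-\gamma_0/2+o(1)$ such that
\begin{equation}\label{ladder}
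a-\va d\ge\Lambda(y)-\va\Psi(y)\quad\text{for all }0\le\va\le\kappa/2 .
\end{equation}
By Lemma~\ref{pots}(i), $d\le\Psi(u_0+c)=o(n)$ and $a\le\Lambda(u_0+c)$.

Add to $C$ a path of $d$ new states, with $V=e^{u_j}$ and $f=G(u_j)$ at the
$j$-th of them, $0\le j<d$. The chain moves along the path deterministically,
and from its last state to a uniform point of $C$. From either point of $C$ it
enters the path with probability
\[
p_0=(b-e)e^{-u_0}=(1+o(1))\beta e^{-y},
\]
and otherwise moves to a uniform point of $C$. Redefine
$f(\pm1)=\pm\kappa/2-p_0a$, so that $\pi f=0$. Note that $np_0a\to0$, because
$y\ge L$. Conditions \eqref{small}--\eqref{env} hold with $m=\delta=1$.

With probability $1-o(1)$ the path is not visited before time $n$. With
probability at least $(1-o(1))np_0$ it is visited exactly once and traversed
completely. Given the times spent on the path, the signs after time $0$ are
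independent and uniform. Proposition~\ref{cramer}, applied to the chain of
signs, gives
\[
\P_x(S_n>t)\ge(1-o(1))\big(\Phi_n(t)1_{\{t\le\bar t_n\}}
+np_0\Phi_{n-d}(t-a)\big).
\]
As in \eqref{comp}, inequality \eqref{ladder} implies that
$\Phi_{n-d}(t-a)\ge(1-o(1))e^yR$. If $t>\bar t_n$, then $\Phi_n(t)=o(R)$. Thus
$\P_x(S_n>t)\ge(1-o(1))(\Phi_n(t)+\beta nR)$.

It remains to compare the coefficients $c_j$ of the two chains. Averaging the
equation in Proposition~\ref{spec}(a) over the states $\pm1$, we get for the
new chain
\[
e^{\psi_L(\zeta)}=e^{-\zeta p_0a}\cosh(\kappa\zeta/2)(1+O(p_0)),\qquad
|\zeta|\le\zeta_0 .
\]
By Cauchy's estimates and Proposition~\ref{spec}(d), whose proof does not use
$\sigma_0$, the numbers $\sigma^2,c_3,\ldots,c_{j_0}$ of the two chains differ
by $O(n^{-3})$. Hence their functions $I_k$ differ by $O(n^{-2})$, and their
functions $\Phi_k$ and $R_n$ differ by a factor $1+o(1)$. The matching upper
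bound is \eqref{maineq}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zones}]
(i) A direct computation shows that
$t_n^*=\min_{u>0}(u/2+n\sigma^2A^{-\alpha}u^{\alpha-1})$. Equivalently,
\[
\frac{u(2t_n^*-u)}{2n\sigma^2}\le\Big(\frac uA\Big)^\alpha\quad
\text{for all }u>0,
\]
with equality at $u^*=\frac{2-2\alpha}{2-\alpha}t_n^*$. Note that
$t_n^*=o(\bar t_n)$ and that $I_n'(v)=(1+o(1))v/(n\sigma^2)$ on
$[0,\bar t_n]$. Let $t\le(1-\eta)t_n^*$, $y\ge\log^2n$ and
$u=\min(\Lambda(y),t)$. For large $n$,
\[
I_n(t)-I_n(t-u)\le(1-\eta+o(1))(u/A)^\alpha\le(1-\eta/2)y .
\]
By \eqref{props},
$\ccR(y)\le e^{-y-I_n(t-u)}\le K\sqrt n\,e^{-\eta y/2}\Phi_n(t)$. So
$nR_n(t)=o(\Phi_n(t))$, and the first claim follows from \eqref{maineq}. For
$t=(1+\eta+o(1))t_n^*$ we have
\[
-\log\ccR(q(u^*))=(1+o(1))\frac{t^2-2\eta u^*t_n^*}{2n\sigma^2},\qquad
-\log\Phi_n(t)=(1+o(1))\frac{t^2}{2n\sigma^2},
\]
so $R_n(t)/\Phi_n(t)\to\infty$.

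(ii) Let $M=t/(q(t)\sqrt n)$, which tends to infinity. For $y=q(t)-v$ with
$0\le v\le q(t)$, convexity gives $t-\Lambda(y)\ge vM\sqrt n$. Taking
$\theta=n^{-1/2}$ in the definition of $I_k$, we get
$\ccR(y)\le e^{-q(t)+v}\min(1,Ke^{-Mv})\le(1+o(1))e^{-q(t)}$. For $y\ge q(t)$
trivially $\ccR(y)\le e^{-q(t)}$. Finally
$\Phi_n(t)\le Ke^{-Mq(t)}=o(e^{-q(t)})$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AB} R. Adamczak, W. Bednorz, Exponential concentration inequalities
for additive functionals of Markov chains, ESAIM Probab. Stat. 19 (2015);
arXiv:1201.3569.
\bibitem{BKLP} F. Brosset, T. Klein, A. Lagnoux, P. Petit, Large deviations at
the transition for sums of Weibull-like random variables, arXiv:2007.08164.
\bibitem{DDS} D. Denisov, A. B. Dieker, V. Shneer, Large deviations for random
walks under subexponentiality: the big-jump domain, Ann. Probab. 36 (2008).
\bibitem{DFMS} R. Douc, G. Fort, E. Moulines, P. Soulier, Practical drift
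conditions for subgeometric rates of convergence, Ann. Appl. Probab. 14 (2004).
\bibitem{DGM} R. Douc, A. Guillin, E. Moulines, Bounds on regeneration times
and limit theorems for subgeometric Markov chains, arXiv:math/0601036.
\bibitem{DMNS} A. Durmus, E. Moulines, A. Naumov, S. Samsonov, Probability and
moment inequalities for additive functionals of geometrically ergodic Markov
chains, arXiv:2109.00331.
\bibitem{DMNSS} A. Durmus, E. Moulines, A. Naumov, S. Samsonov, M. Sheshukova,
Rosenthal-type inequalities for linear statistics of Markov chains,
arXiv:2303.05838.
\bibitem{EJU} N. M. Ercolani, S. Jansen, D. Ueltschi, Singularity analysis for
heavy-tailed random variables, arXiv:1509.05199.
\bibitem{Fe} W. Feller, An Introduction to Probability Theory and Its
Applications, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, Ann.
Probab. 3 (1975).
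\bibitem{GLL} P. W. Glynn, N. Lin, Y. Liu, Computable bounds on the solution
to Poisson's equation for general Harris chains, arXiv:2504.01703.
\bibitem{GM} P. W. Glynn, S. P. Meyn, A Liapounov bound for solutions of the
Poisson equation, Ann. Probab. 24 (1996).
\bibitem{Ji} M. Jirak, Optimal Cram\'er-type moderate deviation principles,
optimal transport and weak dependence, arXiv:2612.02925.
\bibitem{KM} I. Kontoyiannis, S. P. Meyn, Spectral theory and limit theorems
for geometrically ergodic Markov processes, Ann. Appl. Probab. 13 (2003).
\bibitem{Le} M. Lema\'nczyk, General Bernstein-like inequality for additive
functionals of Markov chains, arXiv:1811.09870.
\bibitem{MPR} F. Merlev\`ede, M. Peligrad, E. Rio, A Bernstein type inequality
and moderate deviations for weakly dependent sequences, Probab. Theory Related
Fields 151 (2011).
\bibitem{MT} S. P. Meyn, R. L. Tweedie, Markov Chains and Stochastic
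Stability, Springer, 1993.
\bibitem{NaA} A. V. Nagaev, Integral limit theorems taking large deviations
into account when Cram\'er's condition does not hold, I, II, Theory Probab.
Appl. 14 (1969).
\bibitem{NaS} S. V. Nagaev, Some limit theorems for stationary Markov chains,
Theory Probab. Appl. 2 (1957).
\end{thebibliography}

\end{document}
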